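# Wave extraction beyond transverse frames: a tetrad that is exact for Kerr and at null infinity

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a background-independent wave-extraction procedure based on Weyl scalars, in which the whole tetrad is fixed, including the spin and the boost. In a Kerr space-time it returns the Kinnersley tetrad exactly, on worldtubes of general shape, with no input about mass, spin or coordinates. In a radiating vacuum space-time with smooth null infinity and a non-degenerate Coulomb eigenvalue, it returns Bondi coordinates and the Bondi radiation field $\Psi_4^0$. No symmetry or linearization is assumed. Using $k+1$ derivatives of the Weyl tensor on one worldtube of radius $R$, the error is $O(R^{-k-1})$, for any $k\ge0$.

The procedure gives up the transverse condition $\Psi_1=\Psi_3=0$, and it solves elliptic equations on one initial sphere. Using the Robinson–Trautman metrics, we prove that neither transversality nor locality can be kept. The transverse quasi-Kinnersley frame can give $\Psi_4=0$ where radiation is present, and no local covariant rule gives the correct amplitude in general. On the same metrics our procedure with $k=1$ is exact at finite radius.

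## 1. Introduction

Gravitational-wave observations are compared with waveforms defined at future null infinity, while most numerical simulations cover a finite region in coordinates chosen for stability. The Weyl scalar $\Psi_4$ is the usual link between the two, and its value depends on a choice of null tetrad.

Nerozzi, Bruni, Burko and Re [1], building on [2], proposed to make this choice with the transverse frame that tends to the Kinnersley frame of a black hole. Their justification came from linear perturbation theory [3], and they left the spin and the boost undetermined. These were later fixed using the Kerr background [4] or curvature invariants [5]. The closest work to ours is that of Zhang, Brink, Szilágyi and Lovelace [6], who fix them with the gradient of the Coulomb scalar and obtain both the Kinnersley limit and the peeling powers. All these prescriptions keep $\Psi_1=\Psi_3=0$.

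Other methods start from infinity. Lehner and Moreschi [7] derived the leading-order factors that convert a worldtube $\Psi_4$ to a Bondi frame, and Helfer [8] estimated asymptotic quantities invariantly on finite surfaces. These constructions do not aim at the Kinnersley tetrad at finite radius. Extrapolation [9] and perturbative extraction [10] reduce finite-radius errors under assumptions on the coordinates. Characteristic [11, 12] and hyperboloidal [13] methods reach infinity by solving Einstein's equations in the exterior.

In this paper we give one prescription that is exact for Kerr at finite radius (Result 1) and converges to the non-linear Bondi waveform at any chosen order (Result 2). To our knowledge no earlier tetrad prescription has both properties. We then apply it to the Robinson–Trautman metrics, where we show that no spin–boost choice in the frame of [1], and no local rule of any kind, converges to the Bondi waveform in general (Result 3). The work is entirely analytical.

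## 2. Weyl Scalars

We use signature $(-,+,+,+)$ and null tetrads of a fixed orientation, with $\ell\cdot n=-1$ and $m\cdot\bar m=1$. The scalars $\Psi_0,\dots,\Psi_4$ are the standard ones, as in [1]; in particular $\Psi_4=C(\bar m,n,\bar m,n)$. A null rotation about $\ell$, with $\bar m\to\bar m+c\,\ell$, gives

$$
\Psi_j\to\sum_{i=0}^{j}\binom ji c^{\,j-i}\Psi_i. \tag{1}
$$

We consider vacuum space-times with a smooth portion $\mathcal I\cong(\text{interval})\times S^2$ of future null infinity, and use the following standard facts [14]. The metric $\hat g=\Omega^2g$ and the tensor $K_{abcd}=\Omega C_{abcd}$ are smooth up to $\mathcal I$, where $\Omega=0$ and $d\Omega\ne0$. The vector $N^a=\hat g^{ab}\partial_b\Omega$ is null on $\mathcal I$ and tangent to its generators. Its flow preserves the conformal class of the induced degenerate metric $\hat g|_{\mathcal I}$. Under $\Omega\to\omega\Omega$, on $\mathcal I$,

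$$
\hat g\to\omega^2\hat g,\qquad N\to\omega^{-1}N,\qquad K\to\omega K. \tag{2}
$$

We call a tetrad *regular* if $\hat\ell=\Omega^{-2}\ell$, $\hat n=n$ and $\hat m=\Omega^{-1}m$ are smooth up to $\mathcal I$. Then $\Psi_j=\Omega^{5-j}\hat\Psi_j$, where the $\hat\Psi_j$ are the components of $K$ in the hatted tetrad.

Let $q_0$ and $dA_0$ be the metric and area form of the unit sphere $S^2\subset\mathbb R^3$. A *Bondi frame* is a choice of $\Omega$ and of coordinates $(u,X):\mathcal I\to\mathbb R\times S^2$ such that $\hat g|_{\mathcal I}=X^*q_0$ and $N=\partial_u$. With $(\theta,\phi)$ the polar angles of $X$, the radiation field is

$$
\Psi_4^0=K(\bar m_0,N,\bar m_0,N),\qquad m_0=\tfrac1{\sqrt2}\left(\partial_\theta+i\csc\theta\,\partial_\phi\right). \tag{3}
$$

Adding a multiple of $N$ to $m_0$ does not change it. Up to conventions, $\Psi_4^0$ is the $u$-derivative of the Bondi news, and it is the quantity we want to extract.

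## 3. Transverse Frames

The Weyl spinor acts on the components $(\phi_0,\phi_1,\phi_2)$ of a symmetric spinor through the matrix

$$
\begin{pmatrix}\Psi_2&-2\Psi_1&\Psi_0\\ \Psi_3&-2\Psi_2&\Psi_1\\ \Psi_4&-2\Psi_3&\Psi_2\end{pmatrix}. \tag{4}
$$

This operator is symmetric for the bilinear product of spinors, so the eigenspinor of a simple eigenvalue is non-null. It therefore has two distinct principal directions, the roots of $\phi_0+2\phi_1z+\phi_2z^2$, and they depend smoothly on the matrix. A tetrad $(\ell,n_T,m_T)$ aligned with them has $\Psi_1^T=\Psi_3^T=0$, and the eigenvalue is $-2\Psi_2^T$. The transverse quasi-Kinnersley frame of [1, 2] belongs to the eigenvalue that remains simple in the type D limit. We call $\Psi_2^T$ the Coulomb scalar.

Our one hypothesis, besides smoothness of $\mathcal I$, is that this frame does not degenerate at infinity.

**(H)** *On $\mathcal I$ the chosen eigenvalue of $K$ is continuous, simple and non-zero, and one of its two null directions, $\hat\ell$, is continuous and nowhere tangent to $\mathcal I$.*

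Under (H) the frame contains regular tetrads near $\mathcal I$, and $\Omega^{-3}\Psi_2^T$ is smooth and non-zero.

The hypothesis is open on compact portions of $\mathcal I$, and there is an explicit sufficient condition for it. Suppose that in a regular tetrad with $\hat n=N$ there is a continuous $\beta>0$ with

$$
\hat\Psi_2\neq0,\qquad \beta^{\,j-2}|\hat\Psi_j|\le\tfrac12|\hat\Psi_2|\quad(j\ne2)\qquad\text{on }\mathcal I .
$$

Boost by $\beta$ and divide the hatted matrix (4) by $\hat\Psi_2$. The Gershgorin disc of the middle row has centre $-2$ and radius at most $1$. The other two have centre $1$ and radius at most $3/2$. The first disc thus contains exactly one eigenvalue, which is non-zero, and $\phi_1$ is the largest component of its eigenspinor. The first and third rows then give $|\phi_0|,|\phi_2|\le\frac34|\phi_1|$. By Rouché's theorem exactly one root has $|z|<1$. Since $N$ corresponds to $z=\infty$, (H) follows.

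## 4. The Gradient Frame

We keep the outgoing direction $\ell$ and the scalar $\Psi_2^T$ of the transverse frame, and discard $n_T$. Using the Coulomb scalar as a radius is an idea of [6]. Here its gradient also determines the *direction* of $n$. Define

$$
x=|\Psi_2^T|^{1/3},\qquad A=-\frac{d\Psi_2^T}{3\Psi_2^T},\qquad \varrho=\frac1{A(\ell)},\qquad w=\varrho A,\qquad p=\operatorname{Re}w. \tag{5}
$$

We work where $\ell(x)<0$. There $A(\ell)\ne0$, because $\operatorname{Re}A=-dx/x$. Set

$$
n^a=-p^a+\tfrac12(p\cdot p)\,\ell^a,\qquad m=m_T-p(m_T)\,\ell,\qquad e=m_T-w(m_T)\,\ell. \tag{6}
$$

Since $p(\ell)=1$ and $p(m)=0$, the vectors $(\ell,n,m)$ form a null tetrad. A spin–boost of the transverse tetrad induces the same spin–boost on it, so (6) defines a frame, which we call the *gradient frame*. The auxiliary vector $e$ satisfies $e(\Psi_2^T)=0$. It generalizes the choice $\tau=0$ used for algebraically special metrics [15].

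By (1), with $c=-p(\bar m_T)$,

$$
\Psi_4=\Psi_4^T+6c^2\,\Psi_2^T+c^4\,\Psi_0^T. \tag{7}
$$

We fix a provisional boost by $|\varrho|=1/x$ and mark it with a star. Then we define four covariant tensors and a vector:

$$
q_{ab}=2x^2e_{(a}\bar e_{b)},\qquad \alpha=ix^2\,e\wedge\bar e,\qquad \lambda_a=\ell^*_a,\qquad Z_{ab}=x\,\Psi_4^*\,e_ae_b,\qquad L=-\frac{\ell}{\ell(x)}. \tag{8}
$$

Indices are lowered with the physical metric. These objects do not depend on the initial spin or boost, and each of the four tensors annihilates $L$ in every slot. For $T\in\{q,\alpha,\lambda,Z\}$ and an integer $k\ge0$ we put

$$
T^{[k]}=\sum_{j=0}^k\frac{x^j}{j!}\,\mathcal L_L^{\,j}\,T, \tag{9}
$$

where $\mathcal L$ is the Lie derivative. This is a local expression containing at most $k+1$ derivatives of the Weyl tensor.

### 4.1 Behaviour at infinity

Under (H), $x/\Omega$ is smooth and positive. We may therefore choose $\Omega=x$, so that the curvature supplies the conformal factor. Since $\hat\ell$ is future-directed and transversal to $\mathcal I$, we have $\ell(x)<0$ near $\mathcal I$, and $L$ is smooth up to $\mathcal I$.

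Write $A=-dx/x+B$, where $B=-\frac i3\,d\arg\Psi_2^T$ is smooth, and let $b=1+xB(L)$. Then $A(L)=b/x$, and

$$
\ell^*=\frac{x^2L}{|b|},\qquad x\varrho^*=\frac{|b|}{b},\qquad \hat w:=x^2w^*=\frac{|b|}{b}\,(-dx+xB). \tag{10}
$$

With $\hat p=\operatorname{Re}\hat w$ and $\hat e=x^{-1}e$, Eq. (6) becomes

$$
n^{*a}=-\hat g^{ab}\hat p_b+\frac{\hat g^{cd}\hat p_c\hat p_d}{2|b|}L^a,\qquad 
\hat m=\hat m_T-\frac{\hat p(\hat m_T)}{|b|}L,\qquad 
\hat e=\hat m_T-\frac{\hat w(\hat m_T)}{|b|}L .
$$

All three are smooth. On $\mathcal I$ we have $b=1$ and $\hat w=\hat p=-dx$, which is null. Hence $n^*=N$ and $\hat e=\hat m$ there.

Lowering hatted vectors with $\hat g$, we find $\hat e_a=xe_a$, $\lambda=\hat g(L,\cdot)/|b|$ and $Z_{ab}=\hat\Psi_4^*\hat e_a\hat e_b$. The four tensors are therefore smooth up to $\mathcal I$. Their pull-backs to $\mathcal I$ satisfy

$$
q=\hat g|_{\mathcal I},\qquad \alpha=\text{area form of }q,\qquad \lambda(N)=-1,\qquad Z_{ab}=K(\bar{\hat m},N,\bar{\hat m},N)\,\hat m_a\hat m_b. \tag{11}
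$$

The same computation shows that $xc=-\hat p(\bar{\hat m}_T)$ is smooth in the starred boost. All three terms in (7) are thus of order $x$, that is, of order $1/r$. The transverse frame peels correctly, but $n_T$ need not approach the generator of $\mathcal I$, and the resulting error in $r\Psi_4$ does not decay with radius.

## 5. Fixing the Spin and the Boost

Let $\Gamma\cong[t_0,t_1]\times S^2$ be a worldtube with sections $S_t$. Fix $k$ and pull the tensors (9) back to $\Gamma$. We call $\Gamma$ *admissible* if $q^{[k]}$ is positive definite on $S_{t_0}$ and $\alpha^{[k]}$ restricts to an area form on every $S_t$.

The procedure has four steps. Uniformizing one sphere and transporting the angles is the usual way to build a Bondi frame [7, 11]. Radial matching followed by a Beltrami equation is used in [12] to build characteristic initial data. The new ingredient here is the set of tensors (8) to which these operations are applied.

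**Step 1: angles.** Choose a conformal, orientation-preserving map $X:S_{t_0}\to S^2$ for the metric $q^{[k]}$ and the orientation $\alpha^{[k]}$. Define $\mu>0$ and $P\in\mathbb R^{1,3}$ by

$$
\alpha^{[k]}=\mu^2\,X^*dA_0,\qquad P=\oint_{S_{t_0}}\mu^3\,(1,X)\,X^*dA_0. \tag{12}
$$

Any other choice has $(1,X')=\omega\,\Lambda(1,X)$ and $X'^*q_0=\omega^2X^*q_0$, for a Lorentz transformation $\Lambda$ and a positive function $\omega$. Hence $\mu'=\mu/\omega$ and $P'=\Lambda P$. The vector $P$ is timelike because $\mu>0$. We require its spatial part to vanish, which fixes $X$ up to a rigid rotation. The rotation can be fixed by marking a point and a tangent direction on $S_{t_0}$.

**Step 2: transport.** Let $V$ span the kernel of $\alpha^{[k]}$ on $\Gamma$, with $V(t)=1$. Extend $X$ by $V(X)=0$. The two-forms $\alpha^{[k]}$ and $X^*dA_0$ have the same kernel, so the first equation in (12) defines $\mu>0$ on all of $\Gamma$.

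**Step 3: time.** With $\star$ the Hodge operator of $X^*q_0$, define $u$ by

$$
d\star\left(du+\lambda^{[k]}/\mu\right)=0\ \text{ on }S_{t_0},\qquad V(u)=-\lambda^{[k]}(V)/\mu\ \text{ on }\Gamma. \tag{13}
$$

The first equation is a Poisson equation whose source is a divergence. We take its unique solution of zero mean.

**Step 4: waveform.** Let $m_0$ now denote the vector tangent to $S_t$ that $X$ maps to the vector in (3). The extracted waveform is

$$
W=\mu\,Z^{[k]}(\bar m_0,\bar m_0). \tag{14}
$$

The *tetrad* on $\Gamma$ is defined from the case $k=0$. It is the member of the gradient frame with

$$
\ell=\ell^*/\mu,\qquad n=\mu\,n^*,\qquad (e\cdot\bar m_0)/\varrho>0. \tag{15}
$$

The extraction radius is $R=|\varrho|=\mu/x$. Evaluating (12) on $(m_0,\bar m_0)$ gives $|e\cdot\bar m_0|^2-|e\cdot m_0|^2=R^2$. Hence $e\cdot\bar m_0\ne0$, and the last condition in (15) fixes the spin uniquely. For $k=0$, Eq. (14) reads

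$$
W=\Psi_4\,(e\cdot\bar m_0)^2/R. \tag{16}
$$

### 5.1 The Kerr limit

**Result 1.** *Consider Kerr with $M>0$, in outgoing coordinates $(u_K,r,\vartheta,\varphi)$ with $r>0$. Let $\Gamma$ be any worldtube whose sections are mapped diffeomorphically to the sphere by $(\vartheta,\varphi)$. Then $\Gamma$ is admissible for every $k$. Up to a rigid rotation and a constant in $u$, the procedure gives*

$$
(u,\theta,\phi)=(u_K,\vartheta,\varphi),\qquad \mu^3=M,\qquad \varrho=r-ia\cos\vartheta,\qquad W=0,
$$

*and (15) is the Kinnersley tetrad.*

Every step is covariant, so we may verify this in the stated coordinates. With $\varrho_K=r-ia\cos\vartheta$ we have $\Psi_2^T=-M/\varrho_K^3$. The Kinnersley vectors and their one-forms are

$$
\ell_K=\partial_r,\qquad \ell_K^\flat=-du_K+a\sin^2\vartheta\,d\varphi,
$$

$$
m_K=\frac{ia\sin\vartheta\,\partial_{u_K}+\partial_\vartheta+i\csc\vartheta\,\partial_\varphi}{\sqrt2\,\bar\varrho_K},\qquad 
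m_K^\flat=\frac{-ia\sin\vartheta\,du_K+|\varrho_K|^2d\vartheta+i(r^2+a^2)\sin\vartheta\,d\varphi}{\sqrt2\,\bar\varrho_K}.
$$

Taking $\ell=\ell_K$ in (5) gives $\varrho=\varrho_K$, $w=d\varrho_K$ and $p=dr$. Since $p(m_K)=0$, the gradient frame is the Kinnersley frame. Also $w(m_K)=ia\sin\vartheta/(\sqrt2\bar\varrho_K)$, so the $du_K$ terms cancel in $e$:

$$
e^\flat=\tfrac1{\sqrt2}\,\varrho_K\,(d\vartheta+i\sin\vartheta\,d\varphi). \tag{17}
$$

As $x=M^{1/3}/|\varrho_K|$, we have $\ell^*=M^{1/3}\ell_K$ and

$$
q=M^{2/3}(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad \alpha=M^{2/3}\sin\vartheta\,d\vartheta\wedge d\varphi,\qquad \lambda=M^{1/3}\ell_K^\flat,\qquad Z=0 .
$$

These tensors contain neither $r$ nor $dr$, and $L\propto\partial_r$. Thus $T^{[k]}=T$, and $\Gamma$ is admissible.

The map $X=(\vartheta,\varphi)$ is conformal with constant $\mu=M^{1/3}$, so it satisfies Step 1. It is constant along the kernel of $\alpha$, as Step 2 requires. Next, $du_K+\lambda/\mu=a\sin^2\vartheta\,d\varphi$ is co-closed on the unit sphere and annihilates $V$, so $u_K$ solves (13). Finally $\ell^*/\mu=\ell_K$, and (17) gives $e\cdot\bar m_0=\varrho_K$, so the Kinnersley spin satisfies (15). This proves Result 1.

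In particular, for Schwarzschild the procedure enforces $\ell(r)=1$. It thereby supplies the boost factor $2r/(r-2M)$ that was found in [1] by comparison with a known tetrad.

### 5.2 The limit at null infinity

A receding worldtube is described by embeddings $F_\delta$ of $[t_0,t_1]\times S^2$ in the compactified space-time, depending smoothly on $\delta\ge0$. For $\delta>0$ the image lies in the physical space-time. The map $F_0$ is an embedding into the interior of $\mathcal I$ that takes each sphere to a cut. One may think of $\delta$ as the inverse radius. The tubes need not be round, centred or at rest. Let $\pi$ be the projection to $\mathcal I$ along the integral curves of $L$.

**Result 2.** *Assume (H) and fix $k\ge0$. For small $\delta$ the tube is admissible. There is a Bondi frame $(u_B,X_B)$, determined up to rotation by the cut $\pi(S_{t_0})$, such that on the tube*

$$
u=u_B\circ\pi+O(\delta^{k+1}),\qquad X=X_B\circ\pi+O(\delta^{k+1}),\qquad W=\Psi_4^0\circ\pi+O(\delta^{k+1}). \tag{18}
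$$

*The estimates are uniform, and they also hold for derivatives of any fixed order along the tube, with $W$ treated as a spin-weighted field. In the tetrad (15), $R\Psi_4=\Psi_4^0\circ\pi+O(\delta)$.*

The proof has three parts.

*(i) The data approximate those at infinity.* Near $\mathcal I$ use coordinates $(x,y^i)$ with $y^i$ constant along $L$, so that $L=-\partial_x$. Each tensor $T$ in (8) is smooth by Sec. 4.1 and has no $dx$ components. The components of (9) are therefore

$$
\sum_{j=0}^k\frac{(-x)^j}{j!}\,\partial_x^jT(x,y)=T(0,y)+x^{k+1}\times(\text{smooth}),
$$

by Taylor's theorem. Since $x\circ F_\delta$ is $\delta$ times a smooth function,

$$
F_\delta^*T^{[k]}=(\pi\circ F_\delta)^*\left(T|_{\mathcal I}\right)+\delta^{k+1}E_\delta, \tag{19}
$$

with $E_\delta$ smooth down to $\delta=0$. For small $\delta$, the map $\pi\circ F_\delta$ is an embedding that takes spheres to cuts. Admissibility follows from (11).

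*(ii) The data at infinity give the exact answer.* Apply Steps 1–4 to the first term of (19), identifying the tube with its image in $\mathcal I$. By (11), $V$ is tangent to the generators, so $X$ is constant along them. The map $X$ is conformal on the initial cut, and hence on every cut. Since $\alpha$ is the area form of $q$, it follows that $\hat g|_{\mathcal I}=\mu^2X^*q_0$.

Extend $\mu$ smoothly off $\mathcal I$ and put $\Omega_B=x/\mu$. By (2), the induced metric becomes $X^*q_0$, while $N_B=\mu N$ and $K_B=K/\mu$. Equations (11) and (13) give $N(u)=1/\mu$, that is, $N_B(u)=1$. We have therefore obtained a Bondi frame.

After a spin of $\hat m$, which does not change $Z$, we have $m_0=\mu\hat m$ modulo $N$. Then (11) and (14) give

$$
W=\mu\,K(\bar m_0,N,\bar m_0,N)=K_B(\bar m_0,N_B,\bar m_0,N_B)=\Psi_4^0 .
$$

*(iii) The output depends smoothly on the data.* Replace $\delta^{k+1}$ in (19) by an independent small parameter $s$. We use the following known result [16]: if a smooth metric on $S^2$ depends smoothly on parameters, then its oriented conformal map to the unit sphere, normalized at three points, is jointly smooth in the point and the parameters.

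The remaining operations are a Lorentz transformation determined by $P$ and the marking, the flow of $V$ over a compact interval, a Poisson equation on the unit sphere, and algebra. Each preserves smooth dependence on parameters. The output is thus smooth in $(\delta,s)$ and in the point of the compact tube. Its values at $s=\delta^{k+1}$ and $s=0$ differ by $O(\delta^{k+1})$, with all derivatives along the tube. Together with (ii), this proves (18).

For the last statement, consider $(e\cdot\bar m_0)/R=\hat e_a\bar m_0^a/\mu$. By (ii) its modulus is $1+O(\delta)$. By (15) its phase is that of $\varrho$, which is $O(\delta)$ by (10). Equation (16) then gives $R\Psi_4=W(1+O(\delta))$, and Result 2 is proved.

### 5.3 Perturbed black holes

The two results can be combined. Let $g_\varepsilon$ be vacuum metrics whose compactifications depend smoothly on $\varepsilon$, with $g_0$ Kerr. The Kinnersley tetrad is regular for $\Omega=1/r$, so (H) holds for small $\varepsilon$ on compact portions of $\mathcal I$. Take $k=0$. By the argument in (iii), $W(\varepsilon,\delta)$ is smooth in both parameters, and $W(\varepsilon,0)=\Psi_4^0$.

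The background has $\Psi_3=\Psi_4=0$, so first-order changes of the tetrad and of the coordinates do not affect $\Psi_4$ at first order. Result 1 and (16) then give

$$
W_1(\delta):=\partial_\varepsilon W(0,\delta)=\varrho_K^2\,\psi_4/|\varrho_K|,
$$

where $\psi_4$ is exactly Teukolsky's linear perturbation [3], evaluated on the tube.

The smooth function $W(\varepsilon,\delta)-W(\varepsilon,0)-\varepsilon[W_1(\delta)-W_1(0)]$ vanishes at $\delta=0$, and it vanishes to second order at $\varepsilon=0$. Hence

$$
W=\Psi_4^0+\varepsilon\,[W_1(\delta)-W_1(0)]+O(\varepsilon^2\delta). \tag{20}
$$

The middle term is the linear propagation governed by Teukolsky's equation. The remaining error is both quadratic in the amplitude and suppressed by the radius, in any gauge.

## 6. An Analytical Application: the Robinson–Trautman Problem

The Robinson–Trautman metrics describe a non-linearly perturbed black hole:

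$$
ds^2=-2H\,du^2-2\,du\,dr+r^2h(u),\qquad 2H=\mathcal K+\frac{r\,\Delta\mathcal K}{6M}-\frac{2M}r. \tag{21}
$$

Here $M>0$ is constant, and $h(u)$ is a metric on $S^2$ with Gauss curvature $\mathcal K$ and Laplacian $\Delta$. In this section and the next, $u$ is the coordinate in (21), which is not a Bondi time. The vacuum equations reduce to [15]

$$
\partial_uh=\frac{\Delta\mathcal K}{6M}\,h. \tag{22}
$$

Every smooth $h(0)$ gives a smooth solution for $u\ge0$ [17]. With $\Omega=1/r$ the compactification is smooth, with $\hat g|_{\mathcal I}=h$ and $N=\partial_u$.

### 6.1 Tetrad Choices

Let $\xi$ be a complex null vector of $h$ with $h(\xi,\bar\xi)=1$. For a function $F$ write $\bar\eth F=\bar\xi(F)$ and $\bar\eth^2F=\operatorname{Hess}_hF(\bar\xi,\bar\xi)$. The tetrad $\ell=\partial_r$, $n=\partial_u-H\partial_r$, $m=\xi/r$ is regular and has $n=N$ on $\mathcal I$. Its Weyl scalars are [15]

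$$
\Psi_0=\Psi_1=0,\qquad \Psi_2=-\frac M{r^3},\qquad \Psi_3=-\frac{\bar\eth\mathcal K}{2r^2},\qquad \Psi_4=\frac{\psi}{r}+\frac{\bar\eth^2\mathcal K}{2r^2},\qquad \psi:=\frac{\bar\eth^2\Delta\mathcal K}{12M}. \tag{23}
$$

Any Bondi frame has a unit round metric $q'$ with $h=f^2q'$ for some $f>0$. By (2), its radius $r_B=1/\Omega_B$ and its radiation field obey

$$
r_B/r\to f,\qquad |\Psi_4^0|=f^3|\psi|. \tag{24}
$$

The transverse quasi-Kinnersley frame is reached by the null rotation (1) with parameter $-\Psi_3/(3\Psi_2)$. Thus $\Psi_2^T=-M/r^3$, hypothesis (H) holds at any amplitude, and

$$
\Psi_4^T=\Psi_4-\frac{2\Psi_3^2}{3\Psi_2}=\Psi_4+\frac{(\bar\eth\mathcal K)^2}{6Mr}. \tag{25}
$$

The last term is quadratic in the amplitude, so a linear test cannot see it. It falls off at the same rate as the wave.

For the gradient frame, $\ell=\partial_r$ gives $w=dr$, so (6) returns the tetrad used in (23), with $e=m$. We find $x=M^{1/3}/r$ and

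$$
q=M^{2/3}h,\qquad \lambda=-M^{1/3}du,\qquad Z=M^{-1/3}\Big(\psi+\frac{\bar\eth^2\mathcal K}{2r}\Big)\,h(\xi,\cdot)\otimes h(\xi,\cdot),
$$

with $\alpha$ the area form of $q$. All four tensors are polynomials of degree at most one in $x$, so the remainder in (19) vanishes for $k\ge1$. By part (ii) above, **the procedure with $k=1$ gives the exact non-linear Bondi waveform at finite radius** for every metric (21). This holds on any tube that $\pi$ embeds in $\mathcal I$ with sections going to cuts.

## 7. Obstructions for Transverse and Local Methods

We call a real scalar $\mathcal S$ *local* if its value at a point is a diffeomorphism-invariant function of the Taylor series of the metric at that point. It may contain any number of derivatives, and any constants, such as estimates of the mass and spin. An example is $|\Psi_4|$ in a tetrad fixed by curvature invariants and their gradients, with or without a factor of an invariantly defined radius.

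**Result 3.** *There are Robinson–Trautman space-times, with $h(0)$ arbitrarily close to $q_0$ in $C^\infty$, and an open set of outgoing rays in $u=0$ on which $\Psi_4^0\ne0$, with the following properties.*

*(a) Along these rays the Weyl tensor is of type D. Hence $\Psi_4^T=0$ at every radius, for every choice of spin and boost.*

*(b) There is no local scalar $\mathcal S$, and no Bondi frame, for which $\mathcal S$ or $r_B\mathcal S$ tends to $|\Psi_4^0|$ along all these rays.*

To build the example we use a patch of the data of the C-metric, which is known to be both type D and radiative [18]. For small $\varepsilon>0$ let

$$
h_\varepsilon=\frac{dy^2}{G}+G\,d\phi^2,\qquad G=1-y^2+\varepsilon y^3,\qquad z=\exp\Big(\int_0^y\frac{dy'}{G(y')}+i\phi\Big).
$$

Then $h_\varepsilon=G\,|dz|^2/|z|^2$. Regard $z$ as a stereographic coordinate. On the disc $D'=\{|z-1|<1/2\}$, the metric $h_\varepsilon$ is conformal to $q_0$ and tends to it smoothly as $\varepsilon\to0$.

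Let $\chi(z)=-(1+\varepsilon)z$, and put the metric $\chi_*h_\varepsilon$ on the disjoint disc $\chi(D')$. It also tends to $q_0$, because $\chi$ tends to a rotation. Cut off the logarithms of the two conformal factors outside $D=\{|z-1|<1/4\}$ and $\chi(D)$ respectively. This gives a smooth metric $h(0)$ on the whole sphere, conformal and close to $q_0$, with

$$
h(0)=h_\varepsilon\quad\text{and}\quad\chi^*h(0)=h(0)\qquad\text{on }D. \tag{26}
$$

We evolve it by (22) and consider the rays $u=0$, $z\in D\cup\chi(D)$.

For (a), we have $\mathcal K=-G''/2=1-3\varepsilon y$ and $\Delta\mathcal K=(G\mathcal K')'=-3\varepsilon G'$ on $D$. With $\xi$ aligned to the coordinates, a function $F(y)$ has $\bar\eth F=\sqrt{G/2}\,F'$ and $\bar\eth^2F=GF''/2$. Therefore

$$
\bar\eth^2\mathcal K=0,\qquad \psi=-\frac{3\varepsilon^2G}{4M},\qquad \frac{(\bar\eth\mathcal K)^2}{6M}=+\frac{3\varepsilon^2G}{4M}.
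$$

By (24), $\Psi_4^0\ne0$. By (25), $\Psi_4^T=0$ for all $r$, so $\Psi_2^T$ is the only non-zero scalar. The same holds on $\chi(D)$ by (26). A spin–boost only multiplies $\Psi_4^T$ by a factor, and (a) follows.

For (b), Eq. (22) expresses every $u$-derivative of $h$ at $u=0$ as a local covariant function of $h(0)$. By (26), the map $(u,r,z)\mapsto(u,r,\chi(z))$ therefore preserves the whole Taylor series of (21) at $u=0$, $z\in D$. Hence

$$
\mathcal S(0,r,\chi(z))=\mathcal S(0,r,z),\qquad |\psi|(\chi(z))=|\psi|(z)\ne0\qquad(z\in D).
$$

Suppose that $r_B^{\,j}\mathcal S\to|\Psi_4^0|$ on both discs, with $j=0$ or $1$. By (24), $r^j\mathcal S\to f^{3-j}|\psi|$, so $f\circ\chi=f$ on $D$. Thus $\chi^*q'=q'$ on $D$.

Both $q'$ and $\chi^*q'$ are round metrics in the standard conformal class. They are real-analytic, and so they agree everywhere. But $\chi$ fixes $z=0$ and stretches tangent vectors there by $1+\varepsilon$, so it cannot be an isometry. This contradiction proves (b).

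The failure is not confined to the initial surface. If a method has a limit that is continuous on $\mathcal I$, agreement with $|\Psi_4^0|$ on an interval $0<u<u_1$ would imply agreement at $u=0$.

Part (a) applies to any frame that reduces to the principal frame wherever the Weyl tensor is of type D. The quasi-Kinnersley requirement of [1] must therefore be restricted, for instance from type D to Kerr, as in Result 1. Part (b) shows that some non-local input, such as Step 1, is unavoidable.

## 8. Conclusions

We have resolved the spin–boost problem posed in [1], and shown that a solution valid beyond linear order also requires changing the frame. The transverse frame supplies the outgoing direction and the Coulomb scalar. The gradient of that scalar supplies the second null direction, and one initial sphere fixes the spin, the boost and the Bondi coordinates. The tetrad obtained is exactly Kinnersley's in Kerr, and the waveform converges to the non-linear Bondi radiation field at any prescribed order in the inverse radius.

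The convergence result assumes a smooth $\mathcal I$ and hypothesis (H), and its constants refer to a fixed interval of retarded time. As with any method based on $\Psi_4$, recovering the news and the strain requires integration constants. Higher orders need higher derivatives of the curvature, so the best value of $k$ in a simulation will depend on numerical noise. We have not tested the procedure numerically.
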